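# A proof of the Non-Commutative Cycle Lemma by cancelling one pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Non-Commutative Cycle Lemma of Armstrong, Mingo, Speicher and Wilson says that the number of good rotations of a word in a free group equals the length of its cyclic reduction. We prove it by showing that inserting a cancelling pair does not change the number of good rotations. The insertion spoils at most one good rotation, and it creates a new one exactly when it spoils an old one.

## 1. The theorem

A *word* is a finite string of letters from $\{u_1^{\pm1},\dots,u_N^{\pm1}\}$. It is *reduced* if no two adjacent letters are mutually inverse. It is *cyclically reduced* if, in addition, its last letter is not the inverse of its first.

Deleting adjacent inverse pairs from a word $s$ for as long as possible gives its unique *reduction* $[s]$. If we also treat the last and first letters as adjacent, we obtain a *cyclic reduction* of $s$. We write $s\equiv t$ if $[s]=[t]$, that is, if $s$ and $t$ are equal in the free group. We call $s$ *null* if $s\equiv1$.

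Prefixes and suffixes are always nonempty and may be the whole word. The *rotations* of a word $w$ are the words $yx$, where $w=xy$ and $y$ is nonempty. They are counted by starting position, so a word of length $n$ has $n$ rotations.

A nonempty word $s$ is **good** (in [1], it "has good reduction") if it has no null prefix and $[s]$ is cyclically reduced.

**Theorem** (Armstrong, Mingo, Speicher and Wilson [1]). *If a word $w$ has a cyclic reduction of length $k\ge0$, then exactly $k$ rotations of $w$ are good.*

## 2. Previous work and what is new

The case $N=1$ is the Cycle Lemma of Dvoretzky and Motzkin [3]. The only earlier proof of the general case that I know is the original one [1, Section 2]. It has three stages.

1. It decomposes $w=x\tilde wy$, where $xy$ is null and $[\tilde w]$ is cyclically reduced.
2. It studies the reduced length $t_i$ of the first $i$ letters of the infinite word $www\cdots$. A case analysis of the cancellation in $x\tilde w^my$ gives $t_{i+n}=t_i+k$ for $i>n(1+n/k)$, where $n$ is the length of $w$ and $k>0$.
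3. It matches the good rotations with the last visits of the sequence $(t_i)$ to $k$ consecutive levels.

The proof below needs none of these stages. It uses no infinite words, powers or length estimates, and it does not assume the classical Cycle Lemma. Its only input is the uniqueness of $[s]$, which the statement already presupposes.

The plan of deleting one pair at a time comes from a standard proof of the classical lemma; see Dershowitz and Zaks [2]. There one deletes a $+1$ followed by a $-1$ from a circular sequence with positive sum, and the set of good starting positions does not change. For an arbitrary cancelling pair in a free group, this set can change. The new point is that the change is always an exchange of one position for one other.

## 3. The proof

We use one observation.

> $(*)$ If $s$ has no null prefix, then the reduction of every prefix of $s$ begins with the first letter of $s$. Symmetrically, if $s$ has no null suffix, then the reduction of every suffix of $s$ ends with the last letter of $s$.

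Indeed, reading one more letter either appends a letter to the current reduction or deletes its last letter. So the first letter cannot change unless the reduction becomes empty.

**Proof of the Theorem.** Let $G(w)$ be the number of good rotations of $w$. Every rotation of a cyclically reduced word is good, so for such a word $G$ is the length. Rotating a word does not change $G$. It therefore suffices to prove that
$$G(b^{-1}bv)=G(v)$$
for every letter $b$ and every word $v$.

The rotations of $b^{-1}bv$ are

- the word $b^{-1}bv$ itself, which has a null prefix;
- the word $r=bvb^{-1}$;
- one word $yb^{-1}bx$ for each rotation $yx$ of $v=xy$.

The words $yb^{-1}bx$ and $yx$ have the same reduction. Up to $\equiv$ they also have the same prefixes, except that the first has the extra prefix $yb^{-1}$. Thus $yb^{-1}bx$ is good if and only if $yx$ is good and $y\not\equiv b$. Call the rotation $yx$ *spoiled* if it is good and $y\equiv b$.

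Among the suffixes $y\equiv b$ of $v$, the shortest has no null prefix and all the others have one, because for $y=zy'$ the word $z$ is null exactly when $y'\equiv b$. So at most one rotation is spoiled. It remains to show that **$r$ is good if and only if some rotation is spoiled.**

*Suppose $r$ is good.* By $(*)$, $[r]$ begins with $b$, so it does not end with $b^{-1}$. By $(*)$ again, $r=bvb^{-1}$ has a null suffix. Since $r$ itself is not null, $v$ has a suffix $y\equiv b$. Take the shortest, and write $v=xy$. Then $yx\equiv bx\equiv r$, so $[yx]$ is cyclically reduced. No prefix of $y$ is null. Each longer prefix $yx'$ of $yx$ is equivalent to the prefix $bx'$ of $r$, so it is not null either. Hence $yx$ is spoiled.

*Suppose $yx$ is spoiled.* Then $r=bxyb^{-1}\equiv yx$, so $[r]$ is nonempty and cyclically reduced. Each prefix of $bx$ is equivalent to a prefix of $yx$, so it is not null. The other proper prefixes of $r$ have the form $bxy'\equiv(yx)y'$, with $y'$ a prefix of $y$. By $(*)$ applied to $yx$, the words $[yx]$ and $[y']$ begin with the same letter. Since $[yx]$ is cyclically reduced, nothing cancels in $[yx][y']$, so these prefixes are not null. Hence $r$ is good. $\blacksquare$

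**Example.** Let $a,b$ be distinct generators and $v=ab$. Both rotations $ab$ and $ba$ are good. After $b^{-1}b$ is inserted, they become $abb^{-1}b$, which is good, and $bb^{-1}ba$, which is not. The spoiled rotation is replaced by the good rotation $r=babb^{-1}$.

## 4. A complement: the letters that remain

The proof of the Theorem is complete. It is also observed in [1] that the good rotations start at letters that remain after cyclic reduction. The same exchange explains this.

**Proposition.** *Mark each letter of $w$ at which a good rotation starts. Up to rotation, the marked letters spell a cyclic reduction of $w$.*

**Proof.** This is clear if $w$ is cyclically reduced, so we again compare $v$ with $b^{-1}bv$. If no rotation is spoiled, the marks do not change. If $yx$ is spoiled, one mark moves from the first letter of $y$, which is $b$ by $(*)$, to the inserted $b$. We must check that it passes over no other mark.

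The inserted $b^{-1}$ is unmarked. The other letters passed over start the rotations
$$t=y''b^{-1}bxy',$$
where $y=y'y''$ with both factors nonempty. Put $p=[y']$ and $c=[yx]$. Both are nonempty; let $a$ be the last letter of $p$.

Since $y''b^{-1}\equiv p^{-1}$, we have $t\equiv p^{-1}cp$. We saw above that $cp$ is reduced. It is longer than $p^{-1}$, so $[t]$ ends with $a$. On the other hand, the prefix $y''b^{-1}$ of $t$ reduces to $p^{-1}$, which begins with $a^{-1}$. By $(*)$, either $t$ has a null prefix or $[t]$ begins with $a^{-1}$. In both cases $t$ is not good. $\blacksquare$
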